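\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\T{\mathsf{T}}
\def\e{{\mathbf{\,e}}}
\def\va{\mathbf{a}}
\def\vx{\mathbf{x}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cX{\mathcal{X}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Weyl sums of square root size]{A short proof that almost all Weyl sums are infinitely often of square root size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kerr, Maynard and Shparlinski have shown that, with some absolute constants $c,C>0$, for any $d\ge 2$, any complex weights with $|a_n|=1$ and almost all $\vx\in[0,1)^d$, the inequalities
$$
cN^{1/2}\le \left|\sum_{n=1}^N a_n\exp\left(2\pi i\left(x_1n+\ldots+x_dn^d\right)\right)\right|\le CN^{1/2}
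$$
have infinitely many solutions $N$. We give a one-page proof, based only on the inequalities of Bessel and Cauchy--Schwarz, which allows any $0<c<1<C$. The method also applies to sums with monomials $xn^d$ for every $d\ge 2$, including the degrees $d=2$ and $d=4$ that were left open.
\end{abstract}

\keywords{Weyl sums, Gauss sums, Bessel's inequality}
\subjclass[2020]{11L15, 42A55}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Write $\T_d=(\mathbb{R}/\mathbb{Z})^d$, $\T=\T_1$ and $\e(x)=\exp(2\pi ix)$. Given an integer $d\ge2$ and complex weights $\va=(a_n)_{n=1}^\infty$ with $|a_n|=1$, we study the weighted {\it Weyl sums\/}
$$
S_{\va,d}(\vx;N)=\sum_{n=1}^N a_n\e\left(x_1n+\ldots+x_dn^d\right),\qquad \vx\in\T_d,
$$
and their monomial analogues
$$
\sigma_{\va,d}(x;N)=\sum_{n=1}^N a_n\e\left(xn^d\right),\qquad x\in\T.
$$
Both have mean square $N$. One therefore expects that at a typical point they are of order $N^{1/2}$ for infinitely many $N$. Our aim is to give a short proof of this.

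\subsection{Previous results and questions}

For $d=2$ and $a_n=1$, the almost sure growth of these sums has been determined by Fiedler, Jurkat and K\"orner~\cite{FJK} and by Fedotov and Klopp~\cite{FK}. For unweighted Weyl sums of higher degree, Chen and Shparlinski~\cite{ChSh} proved the almost sure upper bound $N^{1/2+o(1)}$ and conjectured that its exponent cannot be lowered. Chen, Kerr and Shparlinski~\cite{CKS} then showed that for $d\ge 3$ the points where $|S_{\va,d}(\vx;N)|\gg N^{1/2}$ infinitely often form a set of Hausdorff dimension at least $d-1/(2d)$.

The conjecture was settled by Chen, Kerr, Maynard and Shparlinski. Their main result~\cite[Theorem~2.3]{CKMS} provides absolute constants $c,C>0$ such that, for all $d$ and $\va$ as above and almost all $\vx\in\T_d$,
\begin{equation}
\label{eq:gen}
cN^{1/2}\le |S_{\va,d}(\vx;N)|\le CN^{1/2}\quad\text{for infinitely many } N.
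\end{equation}
Their proof, which is the only one we know of, has three stages. First, the second and fourth moments are estimated on every small cube. For the fourth moment this takes a smooth majorant and a count, via the divisor bound, of the solutions to an inhomogeneous Diophantine system. Next, the two moments are compared, which gives the inequalities in~\eqref{eq:gen} on a fixed proportion of each cube. Finally, a lemma of Cassels, or the Lebesgue density theorem, turns this into full measure.

The same scheme gives, for $d=3$ or $d\ge5$ and almost all $x\in\T$,
\begin{equation}
\label{eq:mon}
cN^{1/2}\le |\sigma_{\va,d}(x;N)|\le CN^{1/2}\quad\text{for infinitely many } N,
\end{equation}
see~\cite[Theorem~2.1]{CKMS}. Here the fourth moment leads to the equations
\begin{equation}
\label{eq:inhom}
n_1^d+n_2^d-n_3^d-n_4^d=k,
\end{equation}
which are handled by a theorem of Skinner and Wooley~\cite{SW} for $k=0$, and by work of Hooley and of Marmon for $k\ne0$. It is asked in~\cite[Section~2.1]{CKMS} whether $d=2$ and $d=4$ can be included. The set where the lower bound in~\eqref{eq:mon} holds infinitely often is shown there to have positive measure if $d=4$, and Hausdorff dimension at least $1/2$ if $d=2$.

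\subsection{Notation and conventions}

We write $\lambda$ for the Lebesgue measure on a torus, normalised to have total mass one, and ``almost all'' refers to $\lambda$. The constants implied by $O$ and $\ll$ depend at most on $d$. The letters $m$, $n$, $K$, $M$, $N$ denote positive integers. Weights always satisfy $|a_n|=1$.

\section{Main results}

Our first result is~\cite[Theorem~2.3]{CKMS} with explicit constants. For instance, one may take $c=1/2$ and $C=2$ for all $d$ and $\va$.

\begin{theorem}
\label{thm:gen}
Let $0<c<1<C$. For any $d\ge2$ and any complex weights $\va$ with $|a_n|=1$, almost all $\vx\in\T_d$ satisfy~\eqref{eq:gen}.
\end{theorem}

Letting $c$ and $C$ tend to $1$ along sequences, we see that $1$ is a limit point of $N^{-1/2}|S_{\va,d}(\vx;N)|$ for almost all $\vx$.

The whole proof consists of Lemmas~\ref{lem:reduction} and~\ref{lem:gen}. The idea is that a sum changes by at most $1$ when $N$ increases by $1$, so for large $N$ its modulus cannot jump over the interval $[cN^{1/2},CN^{1/2}]$. At an exceptional point it therefore stays below this interval from some $N$ on, or stays above it. We rule out both by computing the second moment over the exceptional sets themselves. No localisation to cubes, divisor bound or density theorem is needed.

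Both ingredients are classical. The first is the familiar fact that a real sequence whose steps tend to zero is dense between its lower and upper limits, see~\cite[Part~I, Chapter~3]{PS}. The second, the use of Bessel's inequality to compute a mean square over an arbitrary measurable set, is Zygmund's argument for lacunary series, see~\cite{Zyg1} and~\cite[Chapter~V, Section~6]{Zyg2}. A version for Sidon sequences appears in~\cite[Section~4]{CW}. Our contribution is to notice that together they give~\eqref{eq:gen}.

As a complement, we treat monomials of all degrees $d\ge 2$.

\begin{theorem}
\label{thm:mon}
Let $0<c<1<C$. For any $d\ge2$ and any complex weights $\va$ with $|a_n|=1$, almost all $x\in\T$ satisfy~\eqref{eq:mon}.
\end{theorem}

This contains~\cite[Theorems~2.1 and~2.2]{CKMS} and answers the above question on $d=2$ and $d=4$. For $d\ge3$ the proof quotes the theorem of Skinner and Wooley, as does~\cite{CKMS}, but it needs nothing about~\eqref{eq:inhom} with $k\ne0$. For $d=2$ it is self-contained.

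\section{Reduction to second moments}

\begin{lemma}
\label{lem:reduction}
Let $F_N=f_1+\ldots+f_N$, where the $f_n$ are measurable functions on a torus with $|f_n|\le1$. Suppose that every measurable set $\cX$ satisfies
\begin{equation}
\label{eq:hyp}
\liminf_{N\to\infty}\frac1N\int_{\cX}|F_N|^2\,d\lambda\le\lambda(\cX)\le\limsup_{N\to\infty}\frac1N\int_{\cX}|F_N|^2\,d\lambda.
\end{equation}
If $0<c<1<C$, then for almost all $\vx$ there are infinitely many $N$ with
\begin{equation}
\label{eq:window}
cN^{1/2}\le|F_N(\vx)|\le CN^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the measurable sets
\begin{align*}
\cA_M&=\{\vx:~|F_N(\vx)|<cN^{1/2}\text{ for all }N\ge M\},\\
\cB_M&=\{\vx:~|F_N(\vx)|>CN^{1/2}\text{ for all }N\ge M\}.
\end{align*}
By~\eqref{eq:hyp} we have $\lambda(\cA_M)\le c^2\lambda(\cA_M)$ and $C^2\lambda(\cB_M)\le\lambda(\cB_M)$. Hence all these sets are null, and almost every $\vx$ lies in none of them.

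Fix such an $\vx$ and any $M\ge(C-c)^{-2}$. As $\vx\notin\cB_M$, there is $K\ge M$ with $|F_K(\vx)|\le CK^{1/2}$. As $\vx\notin\cA_K$, there is a least $N\ge K$ with $|F_N(\vx)|\ge cN^{1/2}$. Either $N=K$, or by minimality
$$
|F_N(\vx)|\le|F_{N-1}(\vx)|+1<cN^{1/2}+1\le CN^{1/2}.
$$
In both cases~\eqref{eq:window} holds with $N\ge M$, and $M$ is arbitrarily large.
\end{proof}

\section{Second moments over measurable sets}

\subsection{Weyl sums}

\begin{lemma}
\label{lem:gen}
For $d\ge2$ and any measurable set $\cX\subseteq\T_d$ we have
$$
\lim_{N\to\infty}\frac1N\int_{\cX}|S_{\va,d}(\vx;N)|^2\,d\vx=\lambda(\cX).
$$
\end{lemma}

\begin{proof}
For $m\ne n$ put
$$
b_{m,n}=\int_{\cX}\e\left(x_1(m-n)+\ldots+x_d(m^d-n^d)\right)d\vx.
$$
The numbers $m-n\ne0$ and $m^2-n^2$ determine $m+n$, and hence $m$ and $n$. So distinct pairs $(m,n)$ give distinct characters of $\T_d$, and Bessel's inequality for the indicator function of $\cX$ yields
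\begin{equation}
\label{eq:Bessel}
\sum_{m\ne n}|b_{m,n}|^2\le\lambda(\cX)\le1.
\end{equation}
Now fix $K$ and expand $|S_{\va,d}(\vx;N)|^2$. The terms with $m=n$ contribute $N\lambda(\cX)$ to the integral, and any other term contributes $a_m\overline{a_n}\,b_{m,n}$. We bound those with $m,n\le K$ trivially, and apply the Cauchy--Schwarz inequality to the rest, of which there are at most $N^2$. This gives
$$
\left|\frac1N\int_{\cX}|S_{\va,d}(\vx;N)|^2\,d\vx-\lambda(\cX)\right|
\le\frac{K^2}{N}+\Biggl(\sum_{\substack{m\ne n\\ \max\{m,n\}>K}}|b_{m,n}|^2\Biggr)^{1/2}.
$$
The last sum is a tail of the convergent series~\eqref{eq:Bessel}. It remains to let $N\to\infty$ and then $K\to\infty$.
\end{proof}

We now have everything needed for Theorem~\ref{thm:gen}. The rest of this section is used only for Theorem~\ref{thm:mon}.

\subsection{Monomials of degree at least three}

Let $R_d(N)$ count the solutions to $n_1^d+n_2^d=n_3^d+n_4^d$ in positive integers up to $N$. By Skinner and Wooley~\cite[Theorem~1.2]{SW}, for each $d\ge3$ we have $R_d(N)\sim 2N^2$ as $N\to\infty$. We use only the upper bound
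\begin{equation}
\label{eq:SW}
R_d(N)\ll N^2,\qquad d\ge3.
\end{equation}

\begin{lemma}
\label{lem:mon}
For $d\ge3$ and any measurable set $\cX\subseteq\T$ we have
$$
\lim_{N\to\infty}\frac1N\int_{\cX}|\sigma_{\va,d}(x;N)|^2\,dx=\lambda(\cX).
$$
\end{lemma}

\begin{proof}
For $k\in\mathbb{Z}$ put $b_k=\int_{\cX}\e(kx)\,dx$, so that $\sum_k|b_k|^2\le1$. Let $r_N(k)$ count the pairs $m,n\le N$ with $m^d-n^d=k$. Then
$$
\sum_k r_N(k)^2=R_d(N).
$$
For $k\ne0$ we also have $r_N(k)\le|k|$, since $m\le|m^d-n^d|=|k|$ and $m$ determines $n$. Splitting at $|k|=K$ as before, we obtain
\begin{align*}
\left|\frac1N\int_{\cX}|\sigma_{\va,d}(x;N)|^2\,dx-\lambda(\cX)\right|
&\le\frac1N\sum_{k\ne0}r_N(k)|b_k|\\
&\le\frac{2K^2}{N}+\Biggl(\frac{R_d(N)}{N^2}\sum_{|k|>K}|b_k|^2\Biggr)^{1/2}.
\end{align*}
We apply~\eqref{eq:SW}, and let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Gauss sums}

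For $d=2$ the bound~\eqref{eq:SW} fails by a factor of order $\log N$. We make up for this by averaging over $N$. Put
$$
g_N(x)=\frac1N|\sigma_{\va,2}(x;N)|^2-1=\frac1N\sum_{\substack{m,n\le N\\ m\ne n}}a_m\overline{a_n}\e\left(x(m^2-n^2)\right).
$$
These real functions are nearly orthogonal at different scales.

\begin{lemma}
\label{lem:corr}
For $M\le N$ we have
$$
\left|\int_{\T}g_M(x)g_N(x)\,dx\right|\ll (M/N)^{1/2}\log(2M).
$$
\end{lemma}

\begin{proof}
By orthogonality, the left-hand side is at most $2/(MN)$ times the number of solutions to
$$
m_1^2-n_1^2=m_2^2-n_2^2>0,\qquad m_1,n_1\le M,\quad m_2,n_2\le N.
$$
Setting $u_i=m_i-n_i$ and $v_i=m_i+n_i$, we bound this number by the number $Q$ of solutions in positive integers to
$$
u_1v_1=u_2v_2,\qquad u_1,v_1\le2M,\quad u_2,v_2\le2N.
$$
Write $u_1/u_2=v_2/v_1=r/s$ in lowest terms. Then
$$
u_1=hr,\qquad u_2=hs,\qquad v_1=ts,\qquad v_2=tr
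$$
for some positive integers $h$ and $t$. Interchanging $(u_1,u_2)$ with $(v_1,v_2)$ interchanges $r$ with $s$, so at least half of the solutions have $r\le s$. Moreover, $s\le 2M$, $t\le2M/s$ and
$$
h\le\min\{2M/r,\,2N/s\}\le2(MN)^{1/2}(rs)^{-1/2}.
$$
Therefore
$$
Q\le8M^{3/2}N^{1/2}\sum_{s\le2M}s^{-3/2}\sum_{r\le s}r^{-1/2}\ll M^{3/2}N^{1/2}\log(2M),
$$
and dividing by $MN$ gives the result.
\end{proof}

We now use the standard device of weighting nearly orthogonal functions inversely to the bounds on their variances.

\begin{lemma}
\label{lem:Gauss}
The functions $F_N(x)=\sigma_{\va,2}(x;N)$ satisfy~\eqref{eq:hyp} for any measurable set $\cX\subseteq\T$.
\end{lemma}

\begin{proof}
For $J\ge2$ let $G_J=\sum_{j=1}^J g_{2^j}/j$. By Lemma~\ref{lem:corr},
$$
\int_{\T}G_J(x)^2\,dx\ll\sum_{1\le i\le j\le J}\frac{2^{(i-j)/2}\,i}{ij}\ll\sum_{j=1}^J\frac1j\ll\log J.
$$
Hence, by the Cauchy--Schwarz inequality,
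\begin{equation}
\label{eq:avg}
\left|\sum_{j=1}^J\frac1j\int_{\cX}g_{2^j}(x)\,dx\right|=\left|\int_{\cX}G_J(x)\,dx\right|\ll(\log J)^{1/2}.
\end{equation}
Suppose that~\eqref{eq:hyp} fails. Then for all large $N$ the integrals $\int_{\cX}g_N(x)\,dx$ have the same sign and are bounded away from zero. So for some $\delta>0$ and all large $J$ the left-hand side of~\eqref{eq:avg} exceeds $\delta\log J$, which is a contradiction.
\end{proof}

\section{Proofs of the main results}

\subsection{Proofs of Theorems~\ref{thm:gen} and~\ref{thm:mon}}

By Lemma~\ref{lem:gen}, the sums $F_N(\vx)=S_{\va,d}(\vx;N)$ satisfy~\eqref{eq:hyp}. Thus Lemma~\ref{lem:reduction} gives Theorem~\ref{thm:gen}.

The sums $F_N(x)=\sigma_{\va,d}(x;N)$ satisfy~\eqref{eq:hyp} by Lemma~\ref{lem:mon} if $d\ge3$, and by Lemma~\ref{lem:Gauss} if $d=2$. Thus Lemma~\ref{lem:reduction} also gives Theorem~\ref{thm:mon}. \qed

\subsection{Further comments}

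\begin{remark}
Neither theorem extends to $d=1$, since for $a_n=1$ and $x\ne0$ the sums are then bounded in $N$.
\end{remark}

\begin{remark}
For $d=2$, the statement~\eqref{eq:mon} for almost all $x$ and some $c,C>0$ is derived in~\cite[Section~3.1]{CKMS} from a local form of Rudin's conjecture on trigonometric polynomials with square frequencies. Theorem~\ref{thm:mon} removes this hypothesis, but it does not prove any case of the conjecture.
\end{remark}

\begin{remark}
The fourth moment method of~\cite{CKMS} also shows that, for each fixed large $N$, the inequalities in~\eqref{eq:gen} hold on a positive proportion of a given cube. Our argument is shorter because it bypasses this intermediate statement. We leave open~\cite[Question~2.4]{CKMS}, which asks whether $N^{-1/2}|\sigma_{\va,d}(x;N)|$ is unbounded for almost all $x$.
\end{remark}

\end{document}
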